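\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}\newcommand{\cZ}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}\newcommand{\bg}{\mathbf g}
\newcommand{\dn}{{\downarrow}}\newcommand{\up}{{\uparrow}}
\newcommand{\id}{\mathrm{id}}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\cof}{cof}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}\DeclareMathOperator{\Hom}{Hom}
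\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}

\title{Derived equivalence of finite posets is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is no algorithm which decides whether two finite posets are derived equivalent. This holds over every field and settles a problem pointed out by Ladkani. More precisely, to a finite presentation of a perfect group we associate two finite posets of dimension at most nine. If the group is trivial, they have equivalent representation theories in every stable $\infty$-category. Otherwise they are not derived equivalent over any field.

As a consequence, derived equivalence of posets is not generated by flip-flops or by any other decidable system of moves. The equivalences are built from reflection functors with abstract coefficients, and the obstruction comes from Coxeter transformations of universal coverings.
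\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Lad08} Ladkani studied when two finite posets $X,X'$ are derived equivalent over a field $k$, that is, when the incidence algebras $kX$ and $kX'$ have equivalent bounded derived categories. He gave several invariants, among them the number of elements, the Betti numbers, and the congruence class of the incidence matrix, and he pointed out that no algorithm deciding derived equivalence of posets is known. In the other direction, there are combinatorial moves which produce equivalences, such as the reflections of Bernstein, Gelfand, and Ponomarev \cite{BGP} and the flip-flops of \cite{Lad07}; see \cite{Gog} for a recent application. Since every equivalence class is finite, one could hope that enough invariants and enough moves would together decide the problem.

The aim of this paper is to show that this is impossible. The following is proved as Theorem~\ref{thm:main}.

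\begin{thm*}
There is an algorithm which associates to a finite presentation of a perfect group $\Delta$ two finite connected posets $X,X'$ of dimension at most nine with the following properties.
\begin{enumerate}
\item If $\Delta$ is trivial, then $\cC^X\simeq\cC^{X'}$ for every stable $\infty$-category $\cC$.
\item If $\Delta$ is non-trivial, then $X$ and $X'$ are not derived equivalent over any field.
\end{enumerate}
\end{thm*}

Triviality of such groups is undecidable, and this has several consequences (\S\ref{sec:app}).
\begin{enumerate}
\item Over every field, derived equivalence of finite posets is undecidable.
\item No decidable system of moves on posets generates derived equivalence, and no computable derived invariant of posets is complete.
\item Over a prime field, the number of derived equivalence classes of posets with $N$ elements is not a computable function of $N$.
\end{enumerate}

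Our starting point is the approach of Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS18} to reflection functors. They embed two shapes in a larger one and use stability to see that the Kan extensions from the two sides have the same essential image. Such a reflection is indifferent to the coefficients, and also to whatever is glued to the reflected part. We use both features. We take as coefficients the representations of an auxiliary poset $Y$, on which a product of two free groups acts by reflections. We then reflect around a cycle of a graph along which these coefficients have monodromy, while the rest of the graph stays attached.

The closest undecidability result in the literature that we know of is due to Manolescu and Rozenblyum \cite{MR}, who show that derived Morita equivalence of semifree differential graded algebras is undecidable. Those algebras are infinite-dimensional, and a presentation can be written directly into the differential. An incidence algebra has no structure constants to choose, and a finite poset has only finitely many automorphisms, so that a different mechanism is needed. On the group-theoretic side we use the subgroups of Mihailova \cite{Mih}. They were applied in a similar way by Levitt \cite{Lev} to the isomorphism problem for groups $\ZZ^4\rtimes F_n$ (see there for earlier work of Miller and Zimmermann), and by Liberman and Teicher \cite{LT} to Hurwitz equivalence. Further borrowed ideas are indicated where they occur.

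The paper is organized as follows. In \S\ref{sec:review} we fix notation, and in \S\ref{sec:guide} we outline the construction. The reflection functors are set up in \S\S\ref{sec:windows}--\ref{sec:fiber}. In \S\S\ref{sec:glue}--\ref{sec:ladder} we define the posets and construct equivalences between them. In \S\S\ref{sec:cover}--\ref{sec:detect} we show that their monodromy groups are derived invariants, and in \S\ref{sec:app} we deduce the main theorem and its applications. The group theory is collected in Appendix~\ref{sec:groups}.

\section{Review of diagrams in stable $\infty$-categories}\label{sec:review}

In this section we recall the standard facts which we need. Throughout, $\cC$ is a stable $\infty$-category and $\cC^P$ is the $\infty$-category of diagrams of shape $P$. We write $[1]=(0<1)$, and $P^\rhd$ is obtained from $P$ by adjoining a terminal object $\infty$. For an element $x$ of a poset, $\dn x$ and $\up x$ are the down-set and the up-set generated by $x$. The dimension of a poset is the maximal length of a chain.

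\begin{defn}
Finite posets $X,X'$ are \textbf{derived equivalent over $k$} if $D^b(\mathrm{mod}\,kX)$ and $D^b(\mathrm{mod}\,kX')$ are equivalent as triangulated categories. They are \textbf{universally equivalent} if $\cC^X\simeq\cC^{X'}$ for every stable $\infty$-category $\cC$.
\end{defn}

The second notion is a variant of those in \cite{Lad07,GS18}. For $\cC=D^b(k)$ the homotopy category of $\cC^X$ is $D^b(\mathrm{mod}\,kX)$, so universally equivalent posets are derived equivalent over every field.

The following facts are used freely; see \cite[\S4.1 and \S4.3.2]{HTT} and \cite[\S1.2.4 and \S A.8]{HA}.
\begin{enumerate}
\item Kan extensions are pointwise and transitive. Along fully faithful functors they are fully faithful.
\item Restriction along a right adjoint does not change colimits, and dually.
\item A cube in $\cC$ is cartesian if and only if it is cocartesian if and only if its total cofiber vanishes. The rotation $R\colon(x\to y)\mapsto(y\to\cof(x\to y))$ is an autoequivalence of $\cC^{[1]}$ which commutes with exact functors.
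\item Let a poset with finite principal down-sets be the disjoint union of a down-set $P$ and an up-set $Q$. Its diagrams are equivalently triples $(M\in\cC^P,\,N\in\cC^Q,\,FM\to N)$, where $(FM)_q=\colim_{P\cap\dn q}M$.
\end{enumerate}

Let $P$ be a poset in which every element is comparable to only finitely many others. We denote by $K(P)\subseteq\QQ^P$ the space of finitely supported functions. Pointwise Euler characteristics identify it with the rational Grothendieck group of finitely supported diagrams in $D^b(\QQ)^P$. The \textbf{Euler form} and the \textbf{Coxeter transformation} $\Phi$ (we drop the usual sign) are determined by
\begin{equation}\label{eq:euler}
\langle 1_{\up x},f\rangle=f(x),\qquad \Phi(1_{\up x})=1_{\dn x},\qquad\text{so that}\qquad \langle f,g\rangle=\langle g,\Phi f\rangle .
\end{equation}
The form is non-degenerate. The matrices of the form and of $\Phi^{\pm1}$ have finitely many non-zero entries in each row and column. Hence $\Phi$ extends to an automorphism of $\QQ^P$, and \eqref{eq:euler} remains valid as long as one argument has finite support.

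\section{A guide to the construction}\label{sec:guide}

In this section we sketch the strategy. Let
\[
H=\langle\alpha_1,\alpha_2\rangle\times\langle\alpha_4,\alpha_5\rangle
\]
be the product of two free groups of rank two.
\begin{enumerate}
\item We find a poset $Y$ such that $H$ acts on $\cC^Y$ up to isomorphism. The action is generated by functors which take colimits over down-sets of $Y$. By fact (4), such functors can be encoded in an order relation.
\item To a tuple $\bg=(g_0,\dots,g_m)$ in $H$ we associate a poset $X(\bg,n)$. It is glued from copies of $Y$ along a ladder whose rungs have length $n$, with transport $g_i$ along the $i$-th rung.
\item Reflecting once around the cycle formed by two adjacent rungs realizes the \textbf{Hurwitz move}
\begin{equation}\label{eq:move}
(\dots,g,h,\dots)\longmapsto(\dots,gh^{-1}g,\,g,\dots).
\end{equation}
Tuples related by these moves and their inverses are \textbf{Hurwitz equivalent}.
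\item Conversely, if $g_0=g_1=1$ and $m$ is even, we recover the group generated by the $g_i$ from the derived category.
\end{enumerate}
The intermediate tuples in a chain of Hurwitz moves may involve words which are far too long to fit on the rungs. They define stable $\infty$-categories which we do not realize by posets. This is why undecidability is compatible with the finiteness of the equivalence classes.

\section{Windows and cyclic zigzags}\label{sec:windows}

In this section we package iterated reflections in the manner of the coherent Auslander--Reiten diagrams of \cite{GS16,DJW}.

Let $\one=(1,\dots,1)\in\ZZ^r$, and let $U\subseteq\ZZ^r$ be an up-set such that $U\cap\dn z$ and $\up z\setminus U$ are finite for all $z$. Its \textbf{window} is $W=U\setminus(U+\one)$. Let $\Lambda\subseteq\ZZ^r$ be a subgroup preserving $U$. The quotient category $\ZZ^r/\Lambda$ has the same slice categories as $\ZZ^r$. A diagram on it is \textbf{exact} if all unit cubes $[z,z+\one]$ are bicartesian.

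\begin{lem}\label{lem:window}
Restriction is an equivalence from exact diagrams on $\ZZ^r/\Lambda$ to $\cC^{W/\Lambda}$. On $U/\Lambda$, exact diagrams are left Kan extended from $W/\Lambda$. The same holds after adjoining a terminal object to all three categories.
\end{lem}
\begin{proof}
We first add to $W$ the points $z\in U+\one$, by increasing cardinality of $U\cap\dn z$. The relevant slice category is $\{w\in U\mid w<z\}$. It contains the punctured cube $[z-\one,z]\setminus\{z\}$, and the inclusion has the left adjoint $w\mapsto\max(w,z-\one)$. Thus left Kan extension at $z$ exists and amounts to making this cube cocartesian. Dually, we add the points $z\notin U$ by increasing cardinality of $\up z\setminus U$. Right Kan extension at $z$ amounts to making $[z,z+\one]$ cartesian, as one sees from the right adjoint $w\mapsto\min(w,z+\one)$, $\infty\mapsto z+\one$. Every unit cube occurs in exactly one step.
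\end{proof}

Let $\cA$ be a stable $\infty$-category with an autoequivalence $u$. Let $Q$ be an orientation of the path with vertices $0,\dots,p+q$ which has $p\ge1$ forward and $q\ge1$ backward arrows. We write $\cZ(u)$ for the $\infty$-category of diagrams $A\in\cA^Q$ equipped with an equivalence $A_{p+q}\simeq uA_0$. For an arrow $a$ of $Q$, let $\mu_a\colon\cZ(u)\to\cA$ take the cofiber along $a$.

\begin{prop}\label{prop:twist}
There is an autoequivalence $\Theta$ of $\cZ(u)$ with $\mu_a\Theta\simeq u\mu_a$ for all forward arrows $a$ and $\mu_a\Theta\simeq\mu_a$ for all backward arrows $a$.
\end{prop}
\begin{proof}
Repeat $Q$ periodically and draw it as a staircase in $\ZZ^2$, with a step $(1,0)$ for a forward arrow and a step $(0,-1)$ for a backward arrow. The staircase is the window of the up-set which it generates, and it is invariant under the translation $s$ by $(p,-q)$. Objects of $\cZ(u)$ are equivalently diagrams $A$ on the staircase with an equivalence $s^*A\simeq uA$. By Lemma~\ref{lem:window} we may replace these by exact diagrams on $\ZZ^2$ with such an equivalence. Let $\Theta$ be restriction along the translation by $(p,0)$.

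In an exact diagram, the cofiber of a vertical arrow does not change under horizontal translation, which settles the backward arrows. Likewise, the cofiber of a horizontal arrow does not change under vertical translation. For such an arrow, translation by $(p,0)$ therefore has the same effect as $s$, namely that of applying $u$.
\end{proof}

\section{Diagonal reflections}\label{sec:fiber}

In this section we construct the poset $Y$ and the action of $H$. The functors $\tau_d$ below are combinatorial versions of the spherical twists of \cite{ST}, and the proof that they are invertible follows the pattern of \cite{GS18}.

For $z\in\ZZ^3$ put $|z|=z_1+z_2+z_3$. Let
\[
U=\{|z|\ge0\},\qquad W=\{0\le|z|\le2\},\qquad\Lambda=\{z\in6\ZZ^3\mid |z|=0\},
\]
and put $J=(\ZZ^3/\Lambda)^\rhd$ and $Y=(W/\Lambda)^\rhd$. The coordinates of comparable elements of $W$ differ by at most two. Hence $Y$ is a poset, of dimension three and with $109$ elements. By Lemma~\ref{lem:window} we identify
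\[
\cE=\cC^Y
\]
with the $\infty$-category of exact diagrams on $J$. It has the autoequivalence $t$ given by $(tM)_z=M_{z+e_3}$. Here and below, all maps of shapes fix $\infty$.

\begin{con}\label{con:D}
For $d\in\{1,2,4,5\}$ call $z$ \textbf{$d$-diagonal} if $z_1-z_2\equiv d\pmod 6$. We also allow a symbol $d=*$, for which no point is $d$-diagonal. Put
\[
E_d(z)=\begin{cases}\dn(z-e_1)\cup\dn(z-e_2)&\text{if $z$ is $d$-diagonal,}\\ \dn z&\text{otherwise.}\end{cases}
\]
For $y\in W$ let $D_d(y)\subseteq Y$ be the image of $W\cap E_d(y+2e_3)$, and put $D_d(\infty)=Y$. This is a monotone family of down-sets of $Y$ indexed by $Y$, and we define
\[
F_d\colon\cE\to\cE,\qquad (F_dM)_y=\colim_{D_d(y)}M .
\]
\end{con}

\begin{prop}\label{prop:fiber}
The functors $F_d$ are equivalences. The equivalences $\tau_d=F_*^{-1}F_d$ satisfy $\tau_d\tau_{d'}\simeq\tau_{d'}\tau_d$ for $d\in\{1,2\}$ and $d'\in\{4,5\}$.
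\end{prop}
\begin{proof}
We first define $\tau_d$ on all of $\cC^J$. Consider the poset of all sets $\dn z$ and $E_d(z)$, ordered by inclusion. Let $\widehat J$ be its quotient by $\Lambda$, with $\infty$ adjoined. The assignments $i^+(z)=\dn z$ and $i^-(z)=E_d(z)$ define fully faithful functors $J\to\widehat J$. For $i^-$, note that $E_d$ is monotone and that $z$ is the supremum of $E_d(z)$. Every $d$-diagonal point $z$ gives a square
\begin{equation}\label{eq:square}
\begin{matrix}\dn(z-e_1-e_2)&\longrightarrow&\dn(z-e_1)\\ \big\downarrow&&\big\downarrow\\ \dn(z-e_2)&\longrightarrow&E_d(z).\end{matrix}
\end{equation}
The objects outside the image of $i^+$ are the final vertices of these squares. The slice of $i^+$ over $E_d(z)$ is the poset $E_d(z)$, and the inclusion into it of the span $z-e_1\leftarrow z-e_1-e_2\to z-e_2$ is a right adjoint. Hence $i^+_!$ is an equivalence onto the diagrams which make all squares \eqref{eq:square} cocartesian. The objects outside the image of $i^-$ are the initial vertices. The slice of $i^-$ under $\dn(z-e_1-e_2)$ is $(\up(z-e_1)\cup\up(z-e_2))^\rhd$, and the inclusion into it of the cospan $z-e_1\to z\leftarrow z-e_2$ is a left adjoint. Hence $i^-_*$ is an equivalence onto the diagrams which make the same squares cartesian. By stability, $\tau_d=(i^-)^*i^+_!$ is an autoequivalence of $\cC^J$.

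There is a natural map $\tau_d\to\id$, whose cofiber we denote by $c_d$. At a $d$-diagonal point $z$, the value of $c_dM$ is the total cofiber of $M$ on the square $[z-e_1-e_2,z]$, and elsewhere it is zero. Call $M$ flat if all unit squares in the directions $e_1,e_2$ are bicartesian. The equivalence $\tau_d$ fixes flat diagrams, so it preserves and reflects flatness. Moreover, it commutes with $t$ and with the map $\id\to t$. Since $M$ is exact if and only if $\cof(M\to tM)$ is flat, $\tau_d$ restricts to an autoequivalence of $\cE$.

The square $[z-e_1-e_2,z]$ at a $d$-diagonal point meets only the diagonals $d$ and $d\pm1$. For $d,d'$ as in the statement we thus have $c_dc_{d'}\simeq0\simeq c_{d'}c_d$. Therefore both $\tau_d\tau_{d'}$ and $\tau_{d'}\tau_d$ are the pullback of $\tau_d\to\id\leftarrow\tau_{d'}$.

As $\tau_*=\id$, it remains to show that $F_d\simeq t^2\tau_d$. Let $y\in W$ and $z=y+2e_3$, so that $2\le|z|\le4$. All $w\in W\cap\dn z$ satisfy $z-w\in[0,4]^3$. Hence $W\cap E_d(z)\to D_d(y)$ is injective, and it is an isomorphism because relations lift along $W\to W/\Lambda$. For exact $M$ consider the natural maps
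\[
(F_dM)_y=\colim_{W\cap E_d(z)}M\to\colim_{U\cap E_d(z)}M\to\colim_{E_d(z)}M=(\tau_dM)_z .
\]
The first is an equivalence since $M|_U$ is left Kan extended from $W$ and $U\cap E_d(z)$ is a down-set of $U$. The second is an equivalence since both colimits are computed on the above span if $z$ is $d$-diagonal, and on $z$ otherwise; these lie in $U$ because $|z|\ge2$. At $\infty$ both functors have the value $M_\infty$.
\end{proof}

Consequently, $\alpha_d\mapsto\tau_d^2$ defines a homomorphism from $H$ to the group of isomorphism classes of autoequivalences of $\cE$. We suppress it from the notation.

\begin{lem}\label{lem:faithful}
For $\cC=D^b(\QQ)$, every non-trivial element of $H$ acts with infinite order on $K(Y)$.
\end{lem}
\begin{proof}
By the induction in Lemma~\ref{lem:window}, $K(Y)$ is the space of functions $f$ on the objects of $J$ whose alternating sum over each unit cube vanishes. The functor $\tau_d$ replaces $f(z)$ by $f(z-e_1)+f(z-e_2)-f(z-e_1-e_2)$ at $d$-diagonal points. For $c\in\ZZ/6$ let $f_c(z)=(-1)^{z_2}$ if $z_1-z_2\equiv c$, and let $f_c$ vanish elsewhere. These functions do not depend on $z_3$, so they lie in $K(Y)$. We obtain
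\[
\tau_df_{d-1}=f_{d-1}+f_d,\qquad\tau_df_{d+1}=f_{d+1}-f_d,\qquad\tau_df_c=f_c\quad(c\ne d\pm1).
\]
Thus $\alpha_1,\alpha_2$ fix $f_4,f_5$ and act on the span of $f_1,f_2$ by
$\left(\begin{smallmatrix}1&-2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. The situation for $\alpha_4,\alpha_5$ is symmetric. By Sanov's theorem these two matrices freely generate a free group. So the torsion-free group $H$ acts faithfully.
\end{proof}

\section{Gluing posets along graphs}\label{sec:glue}

In this section we glue copies of $Y$ along a graph. We want to place a cofiber sequence at every vertex, as for topological Fukaya categories \cite{DK,Chr}. Done directly, this leads to zero relations, which are not available in a poset. We avoid them by passing to the coefficients
\[
\cA=\cE^{[1]} .
\]
Autoequivalences of $\cE$ act on $\cA$ and commute with $R$.

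Let $S$ be the poset with a least element $c$ and three further, incomparable elements $l_j$, $j\in\ZZ/3$. Put $S_j(0)=\{c,l_j\}$ and $S_j(1)=\{c,l_j,l_{j+1}\}$. Colimits over these down-sets define
\[
L_j\colon\cE^S\to\cA,\qquad L_jM=\bigl(M_{l_j}\to M_{l_j}\sqcup_{M_c}M_{l_{j+1}}\bigr).
\]

\begin{lem}\label{lem:star}
For every $j$ there is an equivalence $\cE^S\simeq\cA^{[1]}$ which sends $M$ to a morphism $R^{-1}L_{j+1}M\to L_jM$ with cofiber $RL_{j+2}M$, naturally in $M$.
\end{lem}
\begin{proof}
By symmetry let $j=0$. We write $c,l_i$ for the values of $M$. Replacing $c\to l_2$ by $f=\fib(c\to l_2)\to c$ is a reflection at a sink, hence an equivalence onto diagrams of shape $\{f<c<l_0,l_1\}$. We adjoin $p=l_0\sqcup_cl_1$ and then forget $c$, which by stability is the pullback of $l_0\to p\leftarrow l_1$. This is an equivalence onto all squares, which we read as morphisms $(f\to l_1)\to(l_0\to p)$ in $\cA$.

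The target is $L_0M$, and $R(f\to l_1)\simeq L_1M$. The morphism is a cobase change of the composite $(f\to c)\to(c=c)\to(l_0=l_0)$. Its cofiber is therefore the pushout of
\[
(l_2\to0)\leftarrow(c=c)\to(l_0=l_0).
\]
This span is the image under $R$ of $(l_2=l_2)\leftarrow(0\to c)\to(0\to l_0)$, whose pushout is $L_2M$.
\end{proof}

\begin{con}\label{con:X}
A \textbf{marked graph} is a connected graph $G$ without loops, with vertices of valence two or three, in which every half-edge $\eta=(v,e)$ has a \textbf{port} $j(\eta)\in\ZZ/3$ and a \textbf{mark} $d(\eta)\in\{*,1,2,4,5\}$. The half-edges at a vertex are required to have distinct ports. The poset $X(G)$ consists of a copy $\{v\}\times S\times Y$ for every vertex $v$ and a copy $\{e\}\times[1]\times Y$ for every edge $e$. The only further relations are, for half-edges $\eta=(v,e)$,
\[
(v,s,w)<(e,i,y)\quad\text{if}\quad s\in S_{j(\eta)}(i)\ \text{ and }\ w\in D_{d(\eta)}(y).
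\]
This is a partial order, since the right-hand side describes a monotone family of down-sets. Chains have at most $5+5$ elements, so the dimension is at most nine.
\end{con}

\begin{lem}\label{lem:homotopy}
The nerve of $X(G)$ is homotopy equivalent to $G$. If $\wt G$ is the universal covering of $G$, then $X(\wt G)$ is the universal covering of $X(G)$.
\end{lem}
\begin{proof}
We apply Quillen's Theorem A to the projection onto the face poset of $G$. The preimage of a vertex is the contractible poset $S\times Y$. The preimage of a closed edge deformation retracts onto its part with last coordinate $\infty$. There each of the two stars has one leaf which is comparable only to its center. Removing these two leaves does not change the homotopy type, and what remains has a greatest element. The second statement follows by pulling back the covering $\wt G\to G$.
\end{proof}

By fact (4), a diagram on $X(G)$ is equivalently a family
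\begin{equation}\label{eq:data}
M_v\in\cE^S,\qquad N_e\in\cA,\qquad F_{d(\eta)}L_{j(\eta)}M_v\to N_e\quad\text{for }\eta=(v,e).
\end{equation}
Along a reduced path in $G$ these data form a zigzag in $\cA$, up to the following autoequivalences, which we call \textbf{transports}.
\begin{enumerate}
\item Passing through a vertex from port $j+1$ to port $j$, we meet the morphism of Lemma~\ref{lem:star} as a forward arrow, and the transport is $R^{-1}$. In the opposite direction it is a backward arrow, and the transport is $R$.
\item Passing along an edge from $\eta$ to $\eta'$, we meet a forward and then a backward arrow. The transport is $F_{d(\eta')}^{-1}F_{d(\eta)}=\tau_{d(\eta')}^{-1}\tau_{d(\eta)}$.
\end{enumerate}
If the arrows are invertible, the transport takes the value of $L_j$ at one port to its value at the next port.

\section{Ladders and Hurwitz moves}\label{sec:ladder}

In this section we specialize to ladders and realize the move \eqref{eq:move}.

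\begin{con}\label{con:ladder}
Let $\bg=(g_0,\dots,g_m)$ be a tuple in $H$, given by words of length at most $n/2$ in the $\alpha_d^{\pm1}$, where $m,n\ge1$. The \textbf{ladder} $G$ has vertices $v_{i,\nu}$ for $0\le i\le m$ and $0\le\nu\le n$. Its $i$-th rung is the path $v_{i,0},\dots,v_{i,n}$, and its two rails are the paths $v_{0,\nu},\dots,v_{m,\nu}$ for $\nu=0,n$.

At a vertex of either rail, the rung has port $0$, the edge towards smaller $i$ has port $1$, and the edge towards larger $i$ has port $2$. At an interior vertex of a rung, the lower edge has port $1$ and the upper edge has port $0$. All marks on the rails are $*$. An edge with marks $(d,*)$, $(*,d)$, or $(*,*)$ has transport $\tau_d$, $\tau_d^{-1}$, or $\id$. We use two edges for each letter and fill up with identities, so that the upward edge transports on the $i$-th rung compose to $g_i$. We put $X(\bg,n)=X(G)$.
\end{con}

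Assigning $g_i$ to the upward $i$-th rung and $1$ to the rails defines the \textbf{monodromy} $\rho\colon\pi_1(G,v_{0,0})\to H$. If $g_0=1$, its image is the subgroup $\langle\bg\rangle$ generated by the entries.

\begin{thm}\label{thm:hurwitz}
If $\bg$ and $\bg'$ are Hurwitz equivalent, then $X(\bg,n)$ and $X(\bg',n)$ are universally equivalent whenever both are defined.
\end{thm}
\begin{proof}
We allow arbitrary autoequivalences of $\cE$ in place of the functors $F_{d(\eta)}$ on the rungs in \eqref{eq:data}. We call the resulting $\infty$-category $\cT$ a twisted ladder, and the tuple of composed upward edge transports its type. For our fixed $n$, every tuple in $H$ is the type of a twisted ladder.

Let $\cT,\cT'$ be twisted ladders which agree outside the rungs $i-1$ and $i$. Suppose that their types on these rungs are $(g,h)$ and $(gu^\epsilon,hu^\epsilon)$, where $u=h^{-1}g$ and $\epsilon\in\{0,1\}$. We claim that $\cT\simeq\cT'$. This suffices: the case $\epsilon=0$ shows that a twisted ladder depends only on its type, and the case $\epsilon=1$ is \eqref{eq:move}.

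Consider the cycle formed by the two rungs and the two rail edges between them. Let $\cT_0$ be the $\infty$-category of data \eqref{eq:data} on this cycle. Then $\cT$ is a pullback
\[
\cT_0\times_{\cA^4}\cT_1 ,
\]
where $\cT_0\to\cA^4$ consists of the functors $L_j$ at the outward ports of the four corners. (For $i=1$ or $i=m$ the unused ports are omitted.) The $\infty$-category $\cT_1$ and its functor to $\cA^4$ describe the rest of the ladder, and they are the same for $\cT'$.

We traverse the cycle starting at port $0$ of $v_{i,0}$, passing the corners in the order
\[
v_{i,0}\ (0\to1),\qquad v_{i-1,0}\ (2\to0),\qquad v_{i-1,n}\ (0\to2),\qquad v_{i,n}\ (1\to0),
\]
where the brackets show the ports. The two lower corners give backward arrows and the two upper corners give forward arrows. The powers of $R$ at the corners cancel, as do those on the two rungs. So the total transport is $h^{-1}g=u$. Applying to each object the inverse of the transport accumulated so far, we obtain $\cT_0\simeq\cZ(u^{-1})$. By Lemma~\ref{lem:star}, the outward functors become $R^{b}\mu_a$ at the lower corners and $R^{b}g\mu_a$ at the upper corners. Here $a$ is the arrow of the corner, and the exponent $b$ depends only on the corner.

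The total transport for $\cT'$ is again $u$. We get the same description of $\cT_0'$, with $gu^\epsilon$ in place of $g$. By Proposition~\ref{prop:twist} for $\cZ(u^{-1})$, we have $gu^\epsilon\mu_a\Theta^\epsilon\simeq g\mu_a$ at the upper corners and $\mu_a\Theta^\epsilon\simeq\mu_a$ at the lower corners. Thus $\Theta^\epsilon$ is an equivalence $\cT_0\simeq\cT_0'$ over $\cA^4$, and it induces $\cT\simeq\cT'$.
\end{proof}

\section{Derived equivalences and universal coverings}\label{sec:cover}

In this section we lift derived equivalences to universal coverings. This is an instance of the covering technique for tilting complexes; see \cite{Asa,LeM}. The first lemma is the version for complexes of a theorem of Paquette, Prasad, and Wehlau on rigid modules \cite{PPW}, and we include a proof.

By a complex on a poset we mean a complex of $k$-linear representations of finite total dimension. For a covering $q\colon Z\to X$, the left adjoint $q_!$ of $q^*$ takes direct sums over the fibers. A \textbf{lift} of a complex $T$ on $X$ is a complex $T'$ on $Z$ with $q_!T'\cong T$.

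\begin{lem}\label{lem:lift}
Let $k$ be algebraically closed and let $X$ be a finite connected poset with free fundamental group. Let $T$ be an indecomposable complex of projectives on $X$ with $\Hom(T,T[1])=0$ in the derived category. Then $T$ lifts to the universal covering.
\end{lem}
\begin{proof}
Among all lifts $T'$ to connected coverings $q\colon Z\to X$ choose one whose support has maximal cardinality. This is possible since the cardinality is at most $\dim T$. Let $\Sigma$ be the graph on the support with an edge for each $x<y$ such that $T'_x\to T'_y$ is non-zero. It is connected because $T'$ is indecomposable. If $\Sigma$ lifts to a further covering, then so does $T'$: we place its values at the lifted vertices and its non-zero maps on the lifted edges. We may hence assume that $\pi_1(\Sigma)\to\pi_1(Z)$ is surjective. Suppose that the free group $\pi_1(Z)$ is non-trivial, and choose a connected infinite cyclic covering $Z'\to Z$.

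We claim that $T'$ lifts to $Z'$. In the abelian category of complexes we have $\Ext^1(T,T)=0$, since the terms of $T$ are projective. As $q_!$ and $q^*$ are exact and $T'$ is a summand of $q^*q_!T'$, also $\Ext^1(T',T')=0$. Complexes on the convex hull of the support, in a fixed finite range of degrees, are the modules over a finite-dimensional algebra $B$. A cocycle for $Z'\to Z$ defines a $\ZZ$-grading of $B$, and we have to find a compatible grading of $T'$.

By Voigt's lemma the orbit of $T'$ in the variety of $B$-modules is open. It is therefore preserved by the connected group $\mathbb G_m$, which acts through the grading. Thus the algebraic group
\[
\{(\lambda,\psi)\in\mathbb G_m\times\mathrm{GL}(T')\mid \psi b\psi^{-1}=\lambda^{\deg b}b\text{ on $T'$ for all homogeneous }b\in B\}
\]
surjects onto $\mathbb G_m$, and so does a maximal torus of it. Choose a cocharacter whose first component is $\lambda\mapsto\lambda^N$ with $N>0$. Then $b$ raises weights by $N\deg b$. Placing weight $w$ in degree $\lfloor w/N\rfloor$ gives the desired grading.

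By maximality, the support of the new lift maps bijectively to that of $T'$. Then every edge of $\Sigma$ lifts to an edge between the lifted vertices, so $\Sigma$ lifts to $Z'$. This contradicts the surjectivity of $\pi_1(\Sigma)\to\pi_1(Z)$.
\end{proof}

\begin{prop}\label{prop:cover}
Let $X,X'$ be finite connected posets whose fundamental groups $\pi,\pi'$ are free of the same rank, and let $\wt X,\wt X'$ be the universal coverings. If $X$ and $X'$ are derived equivalent over some field, then there are an isomorphism $\varphi\colon\pi'\to\pi$ and a $\varphi$-equivariant isomorphism $K(\wt X')\to K(\wt X)$ which preserves the Euler forms.
\end{prop}
\begin{proof}
The images $T_x$, $x\in X'$, of the indecomposable projectives form a tilting complex $T$ over $kX$ with $\End(T)\cong kX'$ as rings. By \cite{Ric} the center of $\End(T)$ consists of the scalars. Hence the image of the standard basis of $kX'$ is a $k$-basis, and $\End(T)\cong kX'$ also as $k$-algebras. After extending scalars, we may assume that $k$ is algebraically closed.

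By Lemma~\ref{lem:lift}, a minimal complex of projectives representing $T_x$ has a lift $\wt T_x$ along $q\colon\wt X\to X$. It is a perfect complex. For all $M\in D(k\wt X)$ we thus have
\begin{equation}\label{eq:pushdown}
\bigoplus_{\gamma\in\pi}\Hom(\gamma\wt T_x,M[i])\cong\Hom(T_x,q_!M[i]).
\end{equation}
It follows that the objects $\gamma\wt T_x$ are compact generators with no morphisms of non-zero degree between them.

Let $\widehat X=\pi\times X'$, and write $(\gamma,x)\le(\delta,y)$ if $\Hom(\delta\wt T_y,\gamma\wt T_x)\ne0$. The space $\Hom(T_y,T_x)$ is one-dimensional for $x\le y$ and zero otherwise. By \eqref{eq:pushdown}, each standard basis morphism therefore has a unique lift with prescribed source or target, and these lifts are closed under composition. So $\widehat X$ is a poset, $\widehat X\to X'$ is a principal $\pi$-covering, and the objects $\gamma\wt T_x$ span a copy of the category of indecomposable projective representations of $\widehat X$. By the Morita theorem for linear categories \cite[\S9.2]{Kel}, there is an equivalence $D(k\widehat X)\simeq D(k\wt X)$ which sends these projectives to the $\gamma\wt T_x$.

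Since $\wt X$ is connected, its derived category is not a non-trivial product, and so $\widehat X$ is connected. The covering $\widehat X$ is thus classified by a surjection $\varphi\colon\pi'\to\pi$. Finitely generated free groups are Hopfian, so $\varphi$ is bijective and $\widehat X=\wt X'$. The map $1_{\up(\gamma,x)}\mapsto[\gamma\wt T_x]$ on Grothendieck groups of compact objects has the required properties, because \eqref{eq:euler} describes the Euler form over any field.
\end{proof}

\section{Detection of the monodromy}\label{sec:detect}

In this section we recover the kernel of the monodromy from the Euler form of the universal covering. Let $G$ be the ladder of $X=X(\bg,n)$, let $\pi=\pi_1(G)$, and let $\wt X=X(\wt G)$. We take $\cC=D^b(\QQ)$ and abbreviate $K=K([1]\times Y)$, the rational Grothendieck group of $\cA$.

\begin{defn}
For $1\ne\gamma\in\pi$, let $V_\gamma\subseteq\QQ^{\wt X}$ be the space of all $f$ such that the union of the supports of the functions $\Phi^if$, $i\in\ZZ$, lies in finitely many $\langle\gamma\rangle$-orbits.
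\end{defn}

The element $\gamma$ acts on $V_\gamma$. To compute this action we put \eqref{eq:data} into a more uniform shape.

\begin{con}\label{con:tree}
Let $\Gamma$ be the following tree. Its \textbf{nodes} are the vertices and the half-edges of $\wt G$. Each node carries a stable $\infty$-category and has three cyclically ordered \textbf{flags}, each with a functor to $\cA$. A vertex carries $\cE^S$ with the flags $(L_2,L_1,L_0)$. A half-edge carries $\cA^{[1]}$ with the flags (source, target, cofiber). For $\eta=(v,e)$ we join the flag $L_{j(\eta)}$ of $v$ to the source flag of $\eta$, identifying the values by $F_{d(\eta)}$. We also join the target flags of the two half-edges of an edge. The flags which are not joined to others are the \textbf{leaves}.
\end{con}

By \eqref{eq:data}, $\cC^{\wt X}$ is the limit of these $\infty$-categories over $\Gamma$. Lemma~\ref{lem:star} and the rotation of cofiber sequences give the following property.
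\begin{itemize}
\item[$(\dagger)$] Starting at any flag of a node, we can identify its $\infty$-category with $\cA^{[1]}$ so that the three functors become, in cyclic order and up to autoequivalences of $\cA$, source, target, and cofiber.
\end{itemize}
A function $f\in\QQ^{\wt X}$ is the same as a compatible family of rational Grothendieck classes $f_\omega$ at the nodes $\omega$. It has a value $f_a\in K$ at each flag $a$, and by $(\dagger)$ any two values at $\omega$ determine $f_\omega$. Mapping complexes in a limit are limits of mapping complexes. If $f$ or $g$ has finite support, we therefore have
\begin{equation}\label{eq:sum}
\langle f,g\rangle=\sum_{\omega}\langle f_\omega,g_\omega\rangle-\sum_{a}\langle f_a,g_a\rangle ,
\end{equation}
where the second sum contains one flag from each joined pair. The choice of this flag does not matter.

Given a leaf $s$, we enter its node through $s$, and we keep leaving each node through the successor of the flag by which we entered. This walk ends at a leaf $\sigma(s)$, at the latest once it has passed from a vertex through both halves of an edge. The map $\sigma$ is a bijection. Its orbits run along the boundary lines of $\wt G$, regarded as a ribbon graph by means of the cyclic order of the ports. The next lemma is analogous to the description of the Serre functor on boundary objects for gentle algebras \cite{AG}.

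\begin{lem}\label{lem:leaf}
For $f\in\QQ^{\wt X}$ and a leaf $s$, we have $(\Phi f)_s=0$ if and only if $f_{\sigma(s)}=0$.
\end{lem}
\begin{proof}
Let $x\in K$. At each node of the walk from $s$ to $\sigma(s)$ we apply $(\dagger)$, starting at the flag of entry. There is a unique $b\in K(\wt X)$ which is supported on these nodes, has $b_s=x$, and is at each of them a combination of classes of identity morphisms. The assignment $x\mapsto x'=b_{\sigma(s)}$ is an automorphism of $K$.

Maps out of an identity morphism are computed on sources, and maps into it are computed on targets. Hence $\langle b_\omega,g_\omega\rangle$ is the pairing at the flag of entry, and $\langle g_\omega,b_\omega\rangle$ is the pairing at the flag of exit. So \eqref{eq:sum} telescopes to $\langle b,g\rangle=\langle x,g_s\rangle$ and $\langle g,b\rangle=\langle g_{\sigma(s)},x'\rangle$ for all $g$. Now \eqref{eq:euler} gives
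\[
\langle f_{\sigma(s)},x'\rangle=\langle f,b\rangle=\langle b,\Phi f\rangle=\langle x,(\Phi f)_s\rangle ,
\]
and we conclude by non-degeneracy of the form on $K$.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $m$ be even and $g_0=g_1=1$. Then $\ker\rho$ is generated by the elements $1\ne\gamma\in\pi$ which act with finite order on $V_\gamma$.
\end{prop}
\begin{proof}
Let $\gamma\ne1$ and let $\ell$ be its axis in $\Gamma$. A set lies in finitely many $\langle\gamma\rangle$-orbits if and only if it stays within bounded distance of $\ell$. Let $V_\gamma^0$ be the space of functions which vanish at all leaves and are supported within bounded distance of $\ell$. By Lemma~\ref{lem:leaf} it is stable under $\Phi^{\pm1}$, so $V_\gamma^0\subseteq V_\gamma$.

Every $f\in V^0_\gamma$ vanishes at all nodes off $\ell$. Otherwise, a node with $f_\omega\neq0$ at maximal distance from $\ell$ would have two flags with value zero, which is impossible. At each node of $\ell$ the value at the third flag is therefore zero, and the other two values determine each other. So evaluation at one flag on $\ell$ is an isomorphism $V_\gamma^0\cong K$. Under it, $\gamma^{\pm1}$ acts as the transport along one period of $\ell$, which is conjugate to $R^b\otimes\rho(\gamma)$ on $K=\QQ^2\otimes K(Y)$ for some $b$. On $\QQ^2$ the map $R\colon(x,y)\mapsto(y,y-x)$ has order six. By Lemma~\ref{lem:faithful}, $\gamma$ has finite order on $V_\gamma^0$ if and only if $\rho(\gamma)=1$. In particular, the elements in the statement lie in $\ker\rho$.

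Next we show that $V_\gamma=V_\gamma^0$ for $\gamma\notin[\pi,\pi]$. Contracting the rails turns $G$ into a ribbon graph with two vertices, at both of which the rungs have the same cyclic order. A boundary component thus runs alternately up and down successive rungs. As $m+1$ is odd, there is only one component. It traverses each edge once in each direction, so its class lies in $[\pi,\pi]$.

Suppose that $f\in V_\gamma$ and $f_s\ne0$ for a leaf $s$. By Lemma~\ref{lem:leaf}, $\Phi^{-i}f$ is non-zero at $\sigma^i(s)$ for all $i\in\ZZ$. The boundary line through $s$ then stays within bounded distance of $\ell$, and hence equals $\ell$. The stabilizer of $\ell$ is cyclic and contains a conjugate of the boundary class. So a non-zero power of $\gamma$ lies in $[\pi,\pi]$, and since $\pi/[\pi,\pi]$ is torsion-free, so does $\gamma$.

It follows that all elements of $\ker\rho\setminus[\pi,\pi]$ occur in the statement. This set is non-empty, as it contains the cycle through the rungs $0$ and $1$. Being the complement of a proper subgroup of $\ker\rho$, it generates $\ker\rho$.
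\end{proof}

\begin{thm}\label{thm:invariant}
Let $\bg,\bg'$ be tuples in $H$ of the same odd length which both begin with $1,1$. If $X(\bg,n)$ and $X(\bg',n)$ are derived equivalent over some field, then $\langle\bg\rangle\cong\langle\bg'\rangle$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:homotopy}, Proposition~\ref{prop:cover} applies and gives $\varphi\colon\pi'\to\pi$ and an equivariant isometry $\Psi\colon K(\wt X')\to K(\wt X)$. By \eqref{eq:euler}, $\Psi$ intertwines the Coxeter transformations. Both groups act freely with finitely many orbits, so the matrices of $\Psi^{\pm1}$ have finitely many non-zero entries in each row and column. Hence $\Psi$ extends to an isomorphism between the spaces of all functions. It sends the functions supported in a given finite union of $\langle\gamma\rangle$-orbits to functions supported in a fixed finite union of $\langle\varphi(\gamma)\rangle$-orbits, and similarly for its inverse. We obtain equivariant isomorphisms $V'_\gamma\cong V_{\varphi(\gamma)}$. By Proposition~\ref{prop:kernel}, $\varphi(\ker\rho')=\ker\rho$, so the images of $\rho'$ and $\rho$ are isomorphic.
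\end{proof}

\section{Undecidability and applications}\label{sec:app}

In this section we assemble the previous results and draw some consequences.

\begin{thm}\label{thm:main}
There is an algorithm which associates to a finite presentation of a perfect group $\Delta$ two finite connected posets $X,X'$ of dimension at most nine. If $\Delta$ is trivial, they are universally equivalent. Otherwise they are not derived equivalent over any field.
\end{thm}
\begin{proof}
Compute the tuples $\bg,\bg'$ of Proposition~\ref{prop:groups}, let $n$ be twice the maximal length of the words occurring in them, and put $X=X(\bg,n)$ and $X'=X(\bg',n)$. The two assertions follow from Theorem~\ref{thm:hurwitz} and Theorem~\ref{thm:invariant}, respectively.
\end{proof}

By the Adian--Rabin theorem \cite{Rab}, no algorithm decides whether a finite presentation defines the trivial group. Since abelianizations are computable, this remains true for presentations of perfect groups. We obtain the following.

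\begin{cor}\label{cor:undecidable}
Let $\sim$ be a relation on finite posets which holds for all universally equivalent pairs, and which holds only for pairs that are derived equivalent over some field. Then $\sim$ is undecidable, already for connected posets of dimension at most nine. In particular, derived equivalence over any given field is undecidable, and so is universal equivalence.\qed
\end{cor}

The next two statements show that neither moves nor invariants suffice to classify posets up to derived equivalence. The first one applies, for instance, to the reflections and flip-flops of \cite{Lad07} taken together.

\begin{cor}
Let $k$ be a field.
\begin{enumerate}
\item Let $\approx$ be a decidable symmetric relation on finite posets which implies derived equivalence over $k$. There are universally equivalent posets which are not connected by a chain of relations $\approx$.
\item Let $I$ be a computable function from finite posets to finite strings which is invariant under derived equivalence over $k$. There are posets with $I(X)=I(X')$ which are not derived equivalent over any field.
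\end{enumerate}
\end{cor}
\begin{proof}
Derived equivalent posets have the same number of elements. So a chain as in (1) stays in the finite set of partial orders on $\{1,\dots,N\}$ for some $N$, and its existence is decidable. The relation $I(X)=I(X')$ is decidable as well. Both statements now follow from Corollary~\ref{cor:undecidable}.
\end{proof}

\begin{cor}
Let $k$ be a prime field. The number of derived equivalence classes over $k$ of posets with $N$ elements is not a computable function of $N$.
\end{cor}
\begin{proof}
By \cite{Ric}, a derived equivalence has a finite certificate. It consists of a tilting complex, an isomorphism of its endomorphism algebra with the second incidence algebra, and a construction of the projectives from the complex by shifts, cones, and summands. Hence the derived equivalent pairs can be enumerated. If the number of classes were computable, we could run the enumeration for posets with $N$ elements until the equivalence relation generated so far has that number of classes. This would decide derived equivalence.
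\end{proof}

\begin{rmk}
Both posets have to vary in Corollary~\ref{cor:undecidable}, since the class of a fixed poset is finite. We do not know the least dimension in which the problem is undecidable.
\end{rmk}

\appendix
\section{Hurwitz moves in products of free groups}\label{sec:groups}

In this appendix we construct the tuples used in Theorem~\ref{thm:main}. The idea of making room by appending trivial entries goes back to Markov's work on the homeomorphism problem; compare also \cite{Lev,LT}.

\begin{lem}\label{lem:pairs}
Let $M$ be a group with a finite generating set $A$. Let $\mathbf s$ be a tuple in $M$ which contains $1$, all elements of $A$, and all products of two elements of $A$. For all $x_1,\dots,x_q\in[M,M]$, the tuple $(\mathbf s,x_1,x_1,\dots,x_q,x_q)$ is Hurwitz equivalent to $(\mathbf s,1,1,\dots,1,1)$.
\end{lem}
\begin{proof}
Write $g\triangleright x=gx^{-1}g$, so that $g\triangleright(g\triangleright x)=x$. Two moves \eqref{eq:move} take $(x,x,g)$ to $(g,x,x)$, and two moves take $(g,x,x)$ to $(g\triangleright x,g\triangleright x,g)$. Thus a pair $(x,x)$ can be moved freely, and it can be replaced by $(s\triangleright x,s\triangleright x)$ for any entry $s$ of $\mathbf s$ without changing the other entries. Using the entry $1$ first, we can also replace $x$ by $sxs$.

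Let $N\subseteq M\times M$ be generated by the pairs $(s,s^{-1})$. We can then replace $x$ by $axb^{-1}$ for every $(a,b)\in N$. The group $N$ surjects onto the second factor, so $\{b\mid(1,b)\in N\}$ is normal in $M$. For $s,s'\in A$ we have
\[
(ss',(ss')^{-1})^{-1}\,(s,s^{-1})\,(s',s'^{-1})=(1,ss's^{-1}s'^{-1}).
\]
Hence $1\times[M,M]\subseteq N$, and the pairs $(1,1)$ can be replaced by the pairs $(x_i,x_i)$ one at a time.
\end{proof}

\begin{lem}\label{lem:subdirect}
Let $\FF$ be a non-abelian free group, and let $M\subseteq\FF\times\FF$ be a subgroup which surjects onto both factors. If $M\cong\FF\times\FF$, then $M=\FF\times\FF$.
\end{lem}
\begin{proof}
Write $M$ as an internal direct product of non-trivial subgroups $M_1,M_2$. Under either projection, the images of $M_1$ and $M_2$ commute and generate $\FF$. Centralizers of non-trivial elements of $\FF$ are cyclic, so one of the two images is trivial. No $M_i$ is killed by both projections. Thus one of them lies in $\FF\times1$ and the other in $1\times\FF$, and the claim follows.
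\end{proof}

\begin{prop}\label{prop:groups}
From a finite presentation of a perfect group $\Delta$ one can compute tuples $\bg,\bg'$ in $H$ of the same odd length, both beginning with $1,1$, with the following properties. If $\Delta$ is trivial, they are Hurwitz equivalent. Otherwise $\langle\bg\rangle\not\cong\langle\bg'\rangle$.
\end{prop}
\begin{proof}
Let $\Delta=\langle a_1,\dots,a_r\mid w_1,\dots,w_p\rangle$, where we may assume $r\ge2$, and let $\FF$ be the free group on the $a_i$. We embed $\FF\times\FF$ in $H$ by sending $a_i$ to $\alpha_1^i\alpha_2\alpha_1^{-i}$ in the first factor and to $\alpha_4^i\alpha_5\alpha_4^{-i}$ in the second. Let $A$ consist of the elements $(a_i,a_i)$ and $(w_j,1)$. It generates the Mihailova subgroup
\[
M=\{(x,y)\in\FF\times\FF\mid x=y\text{ in }\Delta\}.
\]
Let $\mathbf s$ list $1,1$, the elements of $A$, their pairwise products, and a further $1$ if this is needed to make the length odd. Let $x_1,\dots,x_q$ list the elements $([a_i,a_j],1)$, and put
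\[
\bg=(\mathbf s,1,1,\dots,1,1),\qquad\bg'=(\mathbf s,x_1,x_1,\dots,x_q,x_q).
\]
Then $\langle\bg\rangle=M$. The group $\langle\bg'\rangle$ is the Mihailova subgroup of the abelianization of $\Delta$, so it equals $\FF\times\FF$.

If $\Delta$ is trivial, then $M=\FF\times\FF$, the $x_i$ lie in $[M,M]$, and Lemma~\ref{lem:pairs} applies. Otherwise $M\ne\FF\times\FF$, and Lemma~\ref{lem:subdirect} shows that $M\not\cong\FF\times\FF$.
\end{proof}

\end{document}
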